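\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{{\mathcal X}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\orb}{{\rm orb}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The motivic crepant resolution conjecture]{Hilbert Schemes of Surfaces
and the Motivic Crepant Resolution Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth projective complex surface. We show that the Chow
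motive of the Hilbert scheme $X^{[n]}$, with Ruan's quantum corrected product,
is isomorphic as an algebra to the orbifold motive of $[X^n/S_n]$ with its
usual sign twist. The main step is to show that a cycle class on the powers
of a surface is tautological as soon as it is defined in all smooth families
and commutes with base change and with restriction to open subsets.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective surface over $\bC$. We compare two algebras in
the category of rational Chow motives, attached to two crepant resolutions of
the symmetric product $X^{(n)}$. The stack $[X^n/S_n]$ has the orbifold motive
$$\fh_\orb=\Big(\bigoplus_{\sigma\in S_n}\fh(X^\sigma)(-|\sigma|)\Big)^{S_n},$$
where $X^\sigma\subset X^n$ is the fixed locus of $\sigma$ and $2|\sigma|$ is
its codimension. Its product (equation (\ref{eq:orb}) below) comes from the
multiplication of permutations. The Hilbert scheme $X^{[n]}$ has the motive
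$\fh(X^{[n]})$, whose intersection product is deformed by the series of
correspondences
$$N(q)=\sum_{d\geq0}q^d\,\ev_*[M_d]^\vir\in\CH^{4n}\big((X^{[n]})^3\big)[[q]].$$
Here $M_d$ parametrizes three-pointed stable maps of genus zero and degree $d$
to the fibres of $X^{[n]}\to X^{(n)}$. De Cataldo and Migliorini \cite{dCM}
constructed an isomorphism $\Phi$ between the two underlying motives.

\begin{theorem}\label{th:main}---
For every $X$ and every $n\geq1$, the series $N(q)$ is a rational function of
$q$ without pole at $q=-1$, and
$$\Phi:\fh_\orb\longrightarrow\big(\fh(X^{[n]}),N(-1)\big)$$
is an isomorphism of algebras. In particular, it identifies the orbifold Chow
ring $\CH^*(\fh_\orb)$ with the quantum corrected Chow ring of $X^{[n]}$.
\end{theorem}

In cohomology this is Ruan's crepant resolution conjecture \cite{Ruan} for the
Hilbert--Chow morphism. That statement is due to Lehn and Sorger \cite{LS} and
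Fantechi and G\"ottsche \cite{FG} when $K_X$ is numerically trivial, to Li and
Qin \cite{LQ} when $X$ is simply connected, and to Nesterov \cite{Ne} in
general. The versions for Chow rings and for motives were formulated, for
symplectic resolutions, in \cite{JKK} and \cite{FTV}. They were proved for
abelian surfaces by Fu, Tian and Vial \cite{FTV} and for K3 surfaces by Fu and
Tian \cite{FT}. In both cases the quantum corrections vanish. What is new in
Theorem \ref{th:main} is that the identity holds modulo rational equivalence,
whatever the canonical class.

We reduce the theorem to the equivariant theory of the affine plane, which is
known from the work of Okounkov and Pandharipande \cite{OP} and of Bryan and
Graber \cite{BG}. The reduction is a general statement about cycles on powers
of surfaces, Theorem \ref{th:natural}. Its proof magnifies a surface near a
cluster of colliding points, as in the compactification of Fulton and
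MacPherson \cite{FM}. Nesterov uses that compactification to reduce the
cohomological conjecture to the plane by wall-crossing. Decomposing a virtual
class along partial diagonals is an idea of J.~Li \cite{Li}, applied to
$X^{[n]}$ in \cite{LQ}.

\section{The orbifold product}

All Chow groups have rational coefficients. A {\em family} is a smooth
morphism $\cX\to B$ of relative dimension $2$ between smooth quasi-projective
complex schemes. Its fibres need not be compact or connected. For a finite set
$A$ we write $\cX^A$ for the fibre power over $B$. Put $R=\bQ[c_1,c_2]$. A set
partition $\pi$ of $A$ defines a diagonal $\Delta_\pi:\cX^\pi\to\cX^A$. An
element $f\in R^{\otimes\pi}$, evaluated on the relative tangent bundles of
the factors of $\cX^\pi$, then gives a {\em tautological class}
$\Delta_{\pi*}f\in\CH^*(\cX^A)$.

For $\sigma\in S_n$, the variety $X^\sigma$ is a power of $X$ indexed by the
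cycles of $\sigma$, and $|\sigma|$ is $n$ minus the number of cycles. Likewise
$X^{\sigma,\tau}=X^\sigma\cap X^\tau$ is indexed by the orbits $\omega$ of
$\langle\sigma,\tau\rangle$. Each orbit defines a connected cover of $\bP^1$
with monodromies $\sigma,\tau,(\sigma\tau)^{-1}$. Let $g(\omega)$ be its genus,
and put
$$e(\sigma,\tau)=\bigotimes_\omega c_2^{g(\omega)}\in\CH^*(X^{\sigma,\tau}).$$
The product of $a\in\CH^*(X^\sigma)$ and $b\in\CH^*(X^\tau)$ is
\begin{equation}\label{eq:orb}
a\cdot b=(-1)^{(|\sigma|+|\tau|-|\sigma\tau|)/2}\,
\iota_*\big(a|_{X^{\sigma,\tau}}\;b|_{X^{\sigma,\tau}}\;e(\sigma,\tau)\big),
\end{equation}
where $\iota:X^{\sigma,\tau}\to X^{\sigma\tau}$ is the inclusion. Read as a
correspondence, this formula defines the algebra $\fh_\orb$ (see
\cite{LS,FG,FTV}).

\begin{remark}---
Without the sign, (\ref{eq:orb}) is the Chen--Ruan product. The sign makes
Theorem \ref{th:main} true over $\bQ$. Over $\bQ(i)$ it can be removed by
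multiplying the summand of $\sigma$ by $i^{|\sigma|}$.
\end{remark}

A {\em profile} is a non-empty finite set $A=A_1\sqcup A_2\sqcup A_3$ with
positive integer weights $w_j$, $j\in A$. It is {\em balanced of degree $n$}
if each $A_k$ has total weight $n$. Non-empty subsets of profiles are again
profiles. A {\em factorization} of a balanced profile is a triple
$(\tau_1,\tau_2,\tau_3)$ in $S_n$ with product $1$, together with bijections
from $A_k$ to the set of cycles of $\tau_k$ which take weights to lengths.
Factorizations exist only if $3n-|A|$ is even, and then we put
$$\eps_A=(-1)^{(3n-|A|)/2},\qquad \kappa_A=\frac{\eps_A}{n!}\prod_{j\in A}w_j.$$
If $A$ has $\nu>0$ transitive factorizations, let
$$o_A=\kappa_A\,\nu\,c_2^{(n+2-|A|)/2}\in R.$$
The exponent is the genus of the corresponding covers. For all other profiles
let $o_A=0$. Finally, set
\begin{equation}\label{eq:O}
O_A=\sum_\pi\Delta_{\pi*}\Big(\bigotimes_{J\in\pi}o_J\Big)\in\CH^*(X^A),
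\end{equation}
where $\pi$ runs through the set partitions of $A$.

The cycles of three permutations $\sigma_1,\sigma_2,\sigma_3\in S_n$ form a
balanced profile $A=A(\sigma_1,\sigma_2,\sigma_3)$, and
$X^A=X^{\sigma_1}\times X^{\sigma_2}\times X^{\sigma_3}$.

\begin{proposition}\label{pr:orb}---
The product of $\fh_\orb$ is the restriction to $\fh_\orb\otimes\fh_\orb$ of
the correspondence with components
$$\frac{(-1)^{|\sigma_3|}}{n!^2}\,O_{A(\sigma_1,\sigma_2,\sigma_3)}.$$
\end{proposition}

\begin{proof}
The orbits of a factorization divide $A$ into balanced blocks $J$, of degrees
$n_J$. Given the blocks, the $n$ letters can be distributed among them in
$n!/\prod n_J!$ ways. Hence $O_A$ is $\kappa_A$ times the sum, over all
factorizations, of the images of $e(\tau_1,\tau_2)$ in $X^A$.

Each factorization has the form
$$(\tau_1,\tau_2,\tau_3)=
(u_1\sigma_1u_1^{-1},\,u_2\sigma_2u_2^{-1},\,u_3\sigma_3^{-1}u_3^{-1}),$$
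with the bijections induced by the $u_k$, for exactly $\prod w_j$ triples
$(u_1,u_2,u_3)$. Simultaneous conjugation does not change its contribution.
We may therefore take $u_3=1$ and cancel the factor $n!$:
$$O_A=\eps_A\sum_{u_1,u_2:\ \tau_1\tau_2=\sigma_3}
(u_1^{-1},u_2^{-1},1)_*\,e(\tau_1,\tau_2).$$
Let $a=(a_\sigma)$ and $b=(b_\sigma)$ be invariant classes. The term
$(u_1,u_2)$ of the sum takes $a_{\sigma_1}\otimes b_{\sigma_2}$ to the product
(\ref{eq:orb}) of $a_{\tau_1}$ and $b_{\tau_2}$ without its sign. When we also
sum over $\sigma_1$ and $\sigma_2$, every pair with $\tau_1\tau_2=\sigma_3$
occurs $n!^2$ times. Moreover $(-1)^{|\sigma_3|}\eps_A$ is the sign in
(\ref{eq:orb}). The same computation applies to any $S_n\times S_n$-invariant
class on $\coprod T\times X^{\sigma_1}\times X^{\sigma_2}$, for any smooth
projective $T$. By Manin's identity principle it is thus an identity of
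morphisms of motives.
\end{proof}

\section{Natural classes}

Fix a finite set $A$. A {\em natural class} $\gamma$ assigns to every family a
class $\gamma(\cX)\in\CH^*(\cX^A)$, of a fixed codimension, and commutes with
\begin{enumerate}
\item base change along any morphism $B'\to B$ of smooth quasi-projective
schemes,
\item restriction along any open immersion $\cU\to\cX$ over $B$.
\end{enumerate}
Homogeneous tautological classes are natural. If $x=(x_j)_{j\in A}$ are
sections of $\cX\to B$, we put $\gamma(\cX,x)=x^*\gamma(\cX)\in\CH^*(B)$. We
recover $\gamma(\cX)$ from the universal sections over the base $\cX^A$.

Let $\pi$ be a partition of $A$, and let $V_J$, $J\in\pi$, be vector bundles
of rank $2$ on $B$. Consider the family $\coprod V_J$, with a section $x_j$ of
$V_J$ for each $j\in J$. By homotopy invariance, $\gamma(\coprod V_J,x)$ does
not depend on the sections. By (1) it is a characteristic class of the $V_J$.
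So it is a universal polynomial in their Chern classes \cite[Theorem 1.3]{To}.
We call this polynomial the {\em symbol} $\gamma_\pi\in R^{\otimes\pi}$.

Write $\rho\leq\pi$ if $\rho$ refines $\pi$. In this case let
$m_{\rho\pi}:R^{\otimes\rho}\to R^{\otimes\pi}$ multiply the factors which lie
in one block of $\pi$. The self-intersection formula gives
\begin{equation}\label{eq:symbol}
\Big(\sum_\rho\Delta_{\rho*}f_\rho\Big)_\pi
=\sum_{\rho\leq\pi}m_{\rho\pi}(e_\rho f_\rho),\qquad
e_\rho=\bigotimes_{I\in\rho}c_2^{|I|-1}.
\end{equation}

We shall see that the symbols determine $\gamma$. The tool is the following
standard dilatation.

\begin{proposition}\label{pr:zoom}---
Let $\cX\to W$ be a family, $s$ a section, and $E\subset W$ an effective
Cartier divisor. There are a family $\cX'\to W$ and a morphism $\cX'\to\cX$,
an isomorphism over $W\setminus E$, such that
$$\cX'|_E=\big(\cX|_E\setminus s(E)\big)\sqcup V$$
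for a vector bundle $V$ of rank $2$ on $E$. A section of $\cX$ which avoids
$s(E)$ lifts to $\cX'$. So does a section which agrees with $s$ on the scheme
$E$, and its lift maps $E$ to $V$.
\end{proposition}

\begin{proof}
Near a point of $s(E)$, choose an equation $\epsilon$ of $E$ and generators
$z_1,z_2$ of the ideal of $s$ which define an \'etale map to $W\times\bA^2$.
Blow up $s(E)$, that is, the ideal $(\epsilon,z_1,z_2)$. Let $\cX'$ be the
union of $\cX\setminus s(E)$ and of the open set on which $\epsilon$ generates
this ideal. The latter is locally the pull-back of $\cX\to W\times\bA^2$ along
$$W\times\bA^2\to W\times\bA^2,\qquad
(w,y_1,y_2)\mapsto(w,\epsilon y_1,\epsilon y_2).$$
So it is smooth over $W$, and over $E$ it is $E\times\bA^2$. Other choices of
$\epsilon,z_1,z_2$ change $y_1,y_2$ linearly modulo $\epsilon$, and this
defines $V$. The first assertion on sections is clear. If $x$ agrees with $s$
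on $E$, its lift is given by $y_k=x^*z_k/\epsilon$.
\end{proof}

\begin{proposition}\label{pr:vanish}---
Let $\gamma$ be a natural class, and let $\Pi$ be a set of partitions of $A$,
closed under refinement, with $\gamma_\pi=0$ for all $\pi\in\Pi$. Let
$(\cX,x)$ be a family with sections. Assume that for each $b\in B$ the
partition of $A$ defined by the relation $x_j(b)=x_k(b)$ belongs to $\Pi$.
Then $\gamma(\cX,x)=0$.
\end{proposition}

\begin{proof}
We prove a more general assertion. Let $A'\subset A$, let $\rho$ be a
partition of $A\setminus A'$, and let
$$\cX=\cX_0\sqcup\coprod_{J\in\rho}V_J$$
with vector bundles $V_J$. Suppose that $x_j$ lies in $\cX_0$ for $j\in A'$
and in $V_J$ for $j\in J$. Define the {\em type} of $b\in B$ to be the union
of $\rho$ and of the partition of $A'$ given by $x_j(b)=x_k(b)$. We assert
that $\gamma(\cX,x)=0$ if all types belong to $\Pi$. The proposition is the
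case $A'=A$.

We may assume that $B$ is connected and non-empty. Say that a non-empty set
$I\subset A'$ {\em meets} if the sections $x_j$, $j\in I$, all agree at some
point of $B$. We use induction on the number of sets that meet. If there are
none, then $A'$ is empty. Discarding $\cX_0$ by (2), we find
$\gamma(\cX,x)=\gamma_\rho(V)=0$.

Otherwise let $I$ be maximal among the sets that meet, and fix $j_0\in I$. Let
$Z\subset B$ be the closed subscheme on which all $x_j$, $j\in I$, agree, and
let $\cJ$ be its ideal. By maximality, $I$ is a block of the type of every
point of $Z$. Let $t$ be the coordinate on $\bP^1$. By resolution of
singularities there is a projective birational morphism
$$W\longrightarrow B\times\bP^1$$
from a smooth variety, an isomorphism outside $Z\times\{0\}$, such that the
preimage of the subscheme $Z\times\{0\}$ is a Cartier divisor $E$. (If $Z=B$,
take $W=B\times\bP^1$.) Pull $\cX$ back to $W$, and apply Proposition
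\ref{pr:zoom} to the part $\cX_0$, the section $x_{j_0}$ and the divisor $E$.
The sections indexed by $I$ agree with $x_{j_0}$ on $E$, and the others avoid
$x_{j_0}(E)$. So all of them lift, and we obtain a family with sections
$(\cX',x')$ over $W$.

The fibre of $W\to\bP^1$ over $\infty$ is $B$, and it carries the family
$(\cX,x)$. It is linearly equivalent to the fibre $\sum m_FF$ over $0$. For
each component $F$ choose a projective resolution $\tilde F\to F$, and let
$p_F:\tilde F\to B$ be the projection, which is proper. We intersect
$\gamma(\cX',x')$ with the two fibres and push forward to $B$. By (1) this
gives
\begin{equation}\label{eq:degenerate}
\gamma(\cX,x)=\sum_Fm_F\,p_{F*}\,\gamma\big(\cX'|_{\tilde F},x'\big).
\end{equation}

\medbreak\noindent{\em Claim: The induction hypothesis applies to every family
on the right hand side of (\ref{eq:degenerate}).}

Suppose first that $F\subset E$. Over $\tilde F$, the sections indexed by $I$
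lie in a vector bundle $V$ which is open and closed in the family, and no
other section meets $V$. We remove $I$ from $A'$ and add it to $\rho$. Every
point of $\tilde F$ then has the same type as its image in $Z$, and fewer sets
meet.

Suppose now that $F\not\subset E$. We keep $A'$ and $\rho$. Lifted sections
can agree only where the original ones do. So the types can only become finer,
and no new set meets. It remains to see that $I$ does not meet over $F$. A
point of $F\setminus E$ lies over $B\setminus Z$, so there is nothing to prove
there. Near a point of $F\cap E$ let $\epsilon$ be an equation of $E$, and
write
$$t=\epsilon t',\qquad\cJ\cO_W=\epsilon\cJ'.$$
By the definition of $E$ we have $(\cJ',t')=\cO_W$. The function $t$ vanishes
on $F$ and $\epsilon$ does not, so $t'$ vanishes on $F$. Hence $\cJ'$ is the
unit ideal along $F$. But in the notation of the previous proof, $\cJ'$ is
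generated by the functions $x_j^*z_k/\epsilon$ with $j\in I$ and $k=1,2$.
These are the coordinates of the lifted sections, and those of $x_{j_0}'$ are
zero. Thus the sections $x_j'$, $j\in I$, do not all agree at any point of $F$.

This proves the claim, and (\ref{eq:degenerate}) gives $\gamma(\cX,x)=0$.
\end{proof}

\begin{theorem}\label{th:natural}---
Every natural class has a unique expression
$$\gamma=\sum_\pi\Delta_{\pi*}f_\pi,\qquad f_\pi\in R^{\otimes\pi},$$
valid for all families.
\end{theorem}

\begin{proof}
The system (\ref{eq:symbol}) is triangular, and its diagonal entries $e_\pi$
are not zero divisors. This gives uniqueness.

If all symbols of $\gamma$ vanish, then $\gamma=0$ by Proposition
\ref{pr:vanish}. Otherwise let $\pi$ be minimal with $\gamma_\pi\neq0$. We
show that $e_\pi$ divides $\gamma_\pi$. Let $B$ be a product of Grassmannians
with universal rank $2$ bundles $V_J$, $J\in\pi$, so large that $\CH^*(B)$
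agrees with $R^{\otimes\pi}$ up to the codimension of $\gamma$. The total
space $P$ of $\bigoplus_JV_J^{\oplus J}$ carries the family $\coprod V_J$ with
its universal sections. The value of $\gamma$ on it is
$\gamma_\pi\in\CH^*(P)=\CH^*(B)$.

Fix a block $J$, and let $P_J\subset P$ be the subbundle on which the sections
indexed by $J$ all agree. On $P\setminus P_J$ the sections define partitions
strictly finer than $\pi$. By Proposition \ref{pr:vanish}, $\gamma_\pi$
vanishes there. So it is pushed forward from $P_J$, and is therefore divisible
by the Euler class $c_2(V_J)^{|J|-1}$ of the normal bundle. These polynomials
are pairwise coprime, so their product $e_\pi$ divides $\gamma_\pi$.

Subtracting $\Delta_{\pi*}(\gamma_\pi/e_\pi)$ from $\gamma$ kills the symbol
at $\pi$ and changes only symbols at coarser partitions. After finitely many
steps all symbols vanish.
\end{proof}

\section{Rational curves in the Hilbert scheme}

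Let $\cX\to B$ be a family. The relative Hilbert scheme $\cX^{[n]}$ is smooth
over $B$ of relative dimension $2n$ \cite{Fo}. The Hilbert--Chow morphism
$\cX^{[n]}\to\cX^{(n)}$ is projective and crepant, and the determinant of the
tautological bundle $\cO^{[n]}$ is ample on its fibres. We measure degrees
with this line bundle. Let $M_d$ be the stack of three-pointed stable maps of
genus zero and degree $d$ to $\cX^{[n]}$ which are contracted in $\cX^{(n)}$.
It is open and closed in the stack of all such stable maps, and it is proper
over $\cX^{(n)}$. The obstruction theory relative to $B$ gives a virtual class
of dimension $2n+\dim B$ \cite{BF}. We put
$$N_d=\ev_*[M_d]^\vir\in
\CH^{4n}\big(\cX^{[n]}\times_B\cX^{[n]}\times_B\cX^{[n]}\big).$$
In particular $N_0$ is the small diagonal.

Let $A$ be a balanced profile of degree $n$. For $k=1,2,3$, consider the
incidence set of all $(x,\xi)\in\cX^{A_k}\times_B\cX^{[n]}$ such that $\xi$
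has the cycle $\sum w_jx_j$. Over the locus where the $x_j$ are distinct it is
an \'etale locally trivial bundle. The fibre is a product of reduced punctual
Hilbert schemes, irreducible of dimension $n-|A_k|$ \cite{Br}. Let $\Gamma_k$
be the closure of this bundle. It is proper over $\cX^{A_k}$. We can therefore
apply the transposed correspondences to $N_d$ and define
$$H_A=\sum_{d\geq0}q^d\,
({}^t\Gamma_1\times_B{}^t\Gamma_2\times_B{}^t\Gamma_3)_*N_d
\in\CH^{n+|A|}(\cX^A)[[q]].$$

\begin{proposition}\label{pr:Hnatural}---
The coefficients of $H_A$ are natural classes.
\end{proposition}

\begin{proof}
A morphism $B'\to B$ is a regular embedding followed by a smooth projection.
The stack $M_d$ and its relative obstruction theory commute with base change.
Hence so does the virtual class \cite[Proposition 7.2]{BF}, and so does $N_d$.

The part of the $k$-th incidence set on which only $r$ of the $x_j$ are
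distinct has fibres of dimension $n+r$ over $B$. The Gysin pull-back of
$[\Gamma_k]$ is thus a cycle of top dimension on the incidence set over $B'$,
and it is determined by its restriction to the part $r=|A_k|$. That part is
flat over $B$ with reduced fibres. So $[\Gamma_k]$ commutes with base change.
As Gysin maps commute with proper push-forward, (1) follows.

For (2), let $\cU\subset\cX$ be open. The part of $\Gamma_k$ over $\cU^{A_k}$
is the correspondence $\Gamma_k$ of $\cU$. A contracted connected curve which
meets $\cU^{[n]}$ lies in it, so $N_d$ restricts to the class $N_d$ of $\cU$.
\end{proof}

Now let $X$ be projective and $B$ a point. When $A_k$ is the set of cycles of
$\sigma$, we write $\Gamma_\sigma\subset X^\sigma\times X^{[n]}$ for
$\Gamma_k$.

\begin{theorem}[de Cataldo, Migliorini]\label{th:dCM}---
Consider the morphisms
$$\Phi=\frac1{n!}\sum_\sigma\Gamma_\sigma,\qquad
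\Psi=\sum_\sigma(-1)^{|\sigma|}\;{}^t\Gamma_\sigma$$
between $\bigoplus_\sigma\fh(X^\sigma)(-|\sigma|)$ and $\fh(X^{[n]})$. Then
$\Phi\Psi$ is the identity and $\Psi\Phi$ is the projector onto $\fh_\orb$.
\end{theorem}

\begin{proof}
This is the decomposition of $\fh(X^{[n]})$ in \cite{dCM}, indexed by
permutations in place of partitions as in \cite{FTV}.
\end{proof}

\section{The affine plane}

Let $T=(\bC^*)^2$ act on $\bA^2$ with tangent weights $t_1,t_2$, and put
$c_1=t_1+t_2$ and $c_2=t_1t_2$. For a balanced profile $A$ let
$$\langle A\rangle=\sum_{d\geq0}q^d
\big\langle\Gamma_{1*}1,\Gamma_{2*}1,\Gamma_{3*}1\big\rangle_{0,3,d}$$
be the series of equivariant Gromov--Witten invariants of $(\bA^2)^{[n]}$,
defined by localization. If $A$ is not balanced, put $\langle A\rangle=0$.

\begin{proposition}\label{pr:symbols}---
The symbols of $H_A$ are
$$(H_A)_\pi=\bigotimes_{J\in\pi}c_2^{|J|}\langle J\rangle.$$
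\end{proposition}

\begin{proof}
By the splitting principle we may take $B=\prod_JB_J$ with
$B_J=\bP^r\times\bP^r$ and $r$ large, and let $V_J$ be pulled back from
$\cO(1,0)\oplus\cO(0,1)$ on $B_J$. We have to compute $H_A$ on the component
$\prod_JV_J^J$ of $\cX^A$, where $\cX=\coprod V_J$.

The cycle of a subscheme is constant along a contracted connected curve. So
the class vanishes unless each block $J$ is balanced, say of degree $n_J$. In
that case only one component of $\cX^{[n]}$ contributes, namely the product
over $\bC$ of the relative Hilbert schemes $(V_J/B_J)^{[n_J]}$. On it each
$\Gamma_k$ is the product of the correspondences of the factors.

\medbreak\noindent{\em Claim: On this component, $\sum q^dN_d$ is the exterior
product of the corresponding series of the factors.}

We may replace $V_J$ by $\bP(V_J\oplus\cO)$ and restrict afterwards. The
factors are then smooth projective varieties with a torus action with isolated
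fixed points, so their Chow rings agree with their cohomology. The tangent
bundle of the base is trivial along our curves, which have genus zero, so it
contributes no obstructions. Hence the relative virtual classes are the
absolute virtual classes of the total spaces (see \cite{Ma}). The claim now
follows from the product formula \cite{Be}, because $\overline M_{0,3}$ is a
point and degrees add. Here the formula is first obtained on the triple
product over $\bC$. Push-forward from the triple product over $B$ is
injective, by the Leray--Hirsch theorem and the injectivity of push-forward
along the diagonal of $B^3$.

\medbreak
It remains to treat a single block $J$. As $B_J$ approximates the classifying
space of $T$, the symbol is the equivariant class
$H_J\in\CH_T^*((\bA^2)^J)[[q]]=\bQ[t_1,t_2][[q]]$. Its equivariant integral is
$H_J/c_2^{|J|}$. By the projection formula this integral is
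$\langle J\rangle$.
\end{proof}

Let $\cQ\subset\bQ[[q]]$ be the ring of rational functions which are regular
at $0$ and at $-1$. For a vector space $U$ we regard $U\otimes\cQ$ as a
subspace of $U[[q]]$. Its elements can be evaluated at $q=-1$. This is the
meaning of rationality in Theorem \ref{th:main}.

\begin{theorem}[Okounkov, Pandharipande; Bryan, Graber]\label{th:plane}---
The series $\langle A\rangle$ belongs to $R[c_2^{-1}]\otimes\cQ$, and
\begin{equation}\label{eq:plane}
\langle A\rangle\big|_{q=-1}=\sum_\pi\prod_{J\in\pi}\frac{o_J}{c_2}.
\end{equation}
\end{theorem}

\begin{proof}
We only have to translate the published statements. Both sides vanish if $A$
is not balanced. Otherwise let $\lambda^k$ be the partition of $n$ formed by
the weights of $A_k$, and let $z_\lambda$ be the order of the centralizer of a
permutation of cycle type $\lambda$. In the Nakajima basis of \cite{OP} we
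have $\Gamma_{k*}1=z_{\lambda^k}|\lambda^k\rangle$.

By \cite{OP}, the three-point series in this basis are rational in
$t_1,t_2,q$. Bryan and Graber \cite[Section 3]{BG} prove the crepant
resolution conjecture for $[(\bA^2)^n/S_n]$, in the following form. Substitute
$q=-e^{iu}$, and match $|\lambda\rangle$ with $\zeta^{n-\ell(\lambda)}$ times
the fundamental class of the sector $\lambda$, for a suitable square root
$\zeta$ of $-1$. Then these series become the orbifold three-point series. The
latter are power series in $u$, which records additional insertions of the
sector of transpositions. So there is no pole at $u=0$, and the value there is
$\zeta^{3n-|A|}$ times the Chen--Ruan triple product
$$\frac1{n!}\sum_{\tau_1\tau_2\tau_3=1}\ \prod_\omega c_2^{g(\omega)-1}.$$
Here $\tau_k$ has cycle type $\lambda^k$, and $\omega$ runs through the
orbits. The sum is empty unless $3n-|A|$ is even, and then
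$\zeta^{3n-|A|}=\eps_A$. Each triple underlies
$\prod_kz_{\lambda^k}/\prod_jw_j$ factorizations of $A$. Thus the value of
$\langle A\rangle$ is $\kappa_A$ times the sum of
$\prod_\omega c_2^{g(\omega)-1}$ over all factorizations. Sorting these by
their orbits gives (\ref{eq:plane}).

Finally, by Proposition \ref{pr:symbols} all coefficients of
$c_2^{|A|}\langle A\rangle$ lie in one homogeneous piece of $R$. Their
coordinates in a basis of this piece can be recovered by specializing
$(t_1,t_2)$ at finitely many general rational points. So the coordinate series
belong to $\cQ$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Define $h_A\in R[c_2^{-1}]\otimes\cQ$ for all profiles, by induction on $|A|$,
through the relation
\begin{equation}\label{eq:h}
\langle A\rangle=\sum_\pi\prod_{J\in\pi}\frac{h_J}{c_2}.
\end{equation}
These are the connected three-point functions of the plane. They vanish for
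unbalanced profiles. Comparing (\ref{eq:h}) with (\ref{eq:plane}), we get by
the same induction
\begin{equation}\label{eq:value}
h_A\big|_{q=-1}=o_A.
\end{equation}
The $h_A$ describe the quantum product of any surface, for all $q$:

\begin{proposition}\label{pr:formula}---
Let $A$ be a balanced profile. Then $h_A\in R\otimes\cQ$, and for every family
$$H_A=\sum_\pi\Delta_{\pi*}\Big(\bigotimes_{J\in\pi}h_J\Big)
\quad\text{in }\CH^*(\cX^A)[[q]].$$
\end{proposition}

\begin{proof}
By Proposition \ref{pr:Hnatural} and Theorem \ref{th:natural} we have
$H_A=\sum\Delta_{\rho*}f_\rho$ with universal
$f_\rho\in R^{\otimes\rho}[[q]]$. Equation (\ref{eq:symbol}), Proposition
\ref{pr:symbols} and equation (\ref{eq:h}) give, for every $\pi$,
$$\sum_{\rho\leq\pi}m_{\rho\pi}(e_\rho f_\rho)
=\bigotimes_{J\in\pi}c_2^{|J|}\langle J\rangle
=\sum_{\rho\leq\pi}m_{\rho\pi}\Big(e_\rho\bigotimes_{I\in\rho}h_I\Big).$$
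Once $c_2$ is inverted, this triangular system has a unique solution. Hence
$f_\rho=\bigotimes_{I\in\rho}h_I$. The partition with one block shows that
$h_A$ has its coefficients in $R$.
\end{proof}

Let $X$ be a smooth projective surface. By the definitions of $\Phi$, $\Psi$
and $H_A$, the correspondence
$$C(q)=\Psi\circ N(q)\circ(\Phi\otimes\Phi)$$
has the components
$$\frac{(-1)^{|\sigma_3|}}{n!^2}\,H_{A(\sigma_1,\sigma_2,\sigma_3)}.$$
By Proposition \ref{pr:formula} they belong to $\CH^*(X^A)\otimes\cQ$. Theorem
\ref{th:dCM} gives $N(q)=\Phi\circ C(q)\circ(\Psi\otimes\Psi)$, so $N(q)$ is
rational and regular at $q=-1$.

By Proposition \ref{pr:formula} and equations (\ref{eq:value}) and
(\ref{eq:O}), the value of $H_A$ at $q=-1$ is $O_A$. Proposition \ref{pr:orb}
now says that $C(-1)$ restricts to the product of $\fh_\orb$. So the
isomorphism $\Phi:\fh_\orb\to\fh(X^{[n]})$ carries this product to $N(-1)$. It
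preserves the unit, because $\Gamma_{\rm id}\to X^{[n]}$ has degree $n!$. This
proves Theorem \ref{th:main}.\qed

\begin{remark}---
For $n=2$ and the profile with three elements of weight $2$ one finds
$$h_A=4K_X\,\frac{1+q}{1-q}.$$
The constant term is the image in $X$ of the cube of the exceptional divisor.
It has no orbifold counterpart, since a product of three transpositions is
odd, and the quantum corrections cancel it at $q=-1$.

In general, the invariants of the plane in positive degree are divisible by
$t_1+t_2$ \cite{OP}. Hence $h_A$ is independent of $q$ modulo $c_1$. If $K_X$
is torsion, we get $N(q)=N_0$, and Theorem \ref{th:main} describes the
ordinary Chow ring of $X^{[n]}$. This covers Enriques and bielliptic surfaces
along with the abelian and K3 surfaces of \cite{FTV,FT}.
\end{remark}

\end{document}
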